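\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\Z}{\mathbb Z}
\newcommand{\av}[1]{\langle #1\rangle}
\title{The largest coefficient of $(q;q)_n$ and a disproof of the
Berkovich--Uncu periodicity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $L(n)$ be the least degree at which $(1-q)(1-q^2)\cdots(1-q^n)$
has a coefficient of largest absolute value. From computations up to
$n=75000$, Berkovich and Uncu conjectured that for odd $n$ this degree
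follows a pattern of period $62624$. We disprove the conjecture and
find the law that replaces it. For even $n\ge10^4$ the maximum occurs
only in the middle. For odd $n\ge10^4$, the degree $L(n)$ is within
$1/2+500/\nu^2$ of $n(n+1)/4-\beta\nu-\gamma-\delta/\nu$, where
$\nu=n+1/2$ and the three constants are explicit. The proposed period
fails at $n=79535$, and it fails on a set of positive density in both
odd classes modulo $4$. The proof treats the maximum as a sign
transition between two conjugate arcs, removes the phase errors by
successive corrections to the degree, and bounds the remainder through
the moments of a positive real integral.
\end{abstract}

\section{Introduction and main results}
For $n\ge1$, write
\begin{equation}\label{eq:product}
 (q;q)_n=\prod_{k=1}^n(1-q^k)=\sum_{j=0}^Nc_n(j)q^j,\qquad
 N=\frac{n(n+1)}2,\qquad M_n=\max_j|c_n(j)|.
\end{equation}
The infinite product has only the coefficients $0$ and $\pm1$, but the
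finite products have exponentially large ones. Sudler~\cite{Sudler}
proved that $\log M_n=Kn+O(\log n)$ with $K=0.19861\ldots$, and
Wright~\cite{Wright} obtained an asymptotic formula
$M_n\sim B\e^{Kn}/n$. The strict monotonicity of $M_n$ is the subject of
a recent paper of Berkovich and Uncu~\cite{BU2}. These results concern
the size of the maximum. Its position is more delicate, because the
largest coefficient exceeds its neighbours by a relative amount of
only $O(n^{-2})$.

Let $L(n)$ be the least $j$ with $|c_n(j)|=M_n$. Since
$c_n(N-j)=(-1)^nc_n(j)$, we have $L(n)\le N/2$. Put
\[
 D(n)=N/2-L(n),\qquad E(n)=D(n)-D(n-4).
\]
Berkovich and Uncu~\cite{BU} computed $L(n)$ for all $n\le75000$.
Apart from small $n$, their data place the maximum in the middle when
$n$ is even. When $n$ is odd it lies off centre, and the increments
$E(n)$ take only the values $1$ and $2$. They conjectured that these
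increments are eventually periodic in $n$, with period $62624$.
We prove that the first two observations persist for all larger $n$
and that the periodicity does not.

\begin{theorem}\label{thm:main}
Let $n\ge10^4$, and let $j\le N/2$ satisfy $|c_n(j)|=M_n$. Then
$c_n(j)$ has the sign $(-1)^{\lfloor n/2\rfloor}$. If $n$ is even, then
$j=\lfloor N/2\rfloor$.

Define
\begin{equation}\label{eq:T}
 \nu=n+\tfrac12,\qquad X_n=\beta\nu+\gamma+\delta/\nu,\qquad
 T_n=N/2-X_n,
\end{equation}
with the constants of Section~\ref{sec:constants}. If $n$ is odd, then
\begin{equation}\label{eq:location}
 |j-T_n|<\frac12+\frac{500}{\nu^2}.
\end{equation}
Thus $j$ is the integer nearest to $T_n$, unless $T_n$ is within
$500/\nu^2$ of $\frac12+\Z$. The latter happens for only $O(\sqrt Y)$
odd integers $n\le Y$.
\end{theorem}

Table~\ref{tab:constants} lists the constants. The number $w_0$ is the
one that governs the growth of $M_n$ in \cite{Sudler,Wright}, where
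$K=\log(2\sin\pi w_0)$.
\begin{table}[ht]
\centering
\begin{tabular}{cccc}
\toprule
$w_0$&$\beta=1/(4w_0)$&$\gamma$&$\delta$\\\midrule
0.791226571048&0.315965121936&0.0559023&0.09993\\\bottomrule
\end{tabular}
\caption{Rounded values of the location constants.}\label{tab:constants}
\end{table}

\begin{theorem}\label{thm:period}
Put $\Delta(n)=D(n+62624)-D(n)$ and $\eta=19787-62624\beta$, so that
$0.0002038<\eta<0.0002039$.
\begin{enumerate}
\item For odd $n\ge10^4$, $\Delta(n)$ is $19786$ or $19787$. In each odd
class modulo $4$, the number of $n\le Y$ with $\Delta(n)=19786$ is
$\eta Y/4+O(1)$.
\item The least $n\ge10^4$ with $\Delta(n)=19786$ is $16911$ in the
class $3$ and $33541$ in the class $1$. Moreover,
\[
 E(16911)=E(33541)=2,\qquad E(16911+62624)=E(33541+62624)=1.
\]
\item On either odd class modulo $4$, the sequence $E(n)$ is eventually
periodic with period $4h$ if and only if $h/w_0$ is an integer. It has
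no eventual period smaller than $1981532$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:BU}
For odd $n\ge10005$,
\[
 D(n)-D(n-2)\in\{\tfrac12,\tfrac32\},\qquad E(n)\in\{1,2\}.
\]
The periodicity conjecture of \cite{BU} is false. More generally, there
is no odd $r$ for which $L(r+62624k)$ is a polynomial in $k$ for all
large $k$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} gives $|D(n)-X_n|<0.50001$ for odd $n\ge10^4$.
The first increment lies in $\frac12+\Z$ and differs from
$2\beta=0.63\ldots$ by less than $1.001$. The second is an integer and
differs from $4\beta=1.26\ldots$ by less than $1.001$. If
$L(r+62624k)$ were eventually a polynomial, then $D(r+62624k)$ would be
eventually linear, with slope $62624\beta$. But its differences are
integers, and $62624\beta$ is not.
\end{proof}

Part 2 of Theorem~\ref{thm:period} shows that the period survives to
the end of the computed range and breaks soon afterwards, at
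$79535=16911+62624$. There $L(79535)=1581448810$, which is one more
than the periodic continuation predicts. We leave two points open.
For the sparse set of $n$ excluded in Theorem~\ref{thm:main},
inequality \eqref{eq:location} allows two adjacent candidates. Also, we
cannot prove that $w_0$ is irrational, which by part 3 is equivalent to
the absence of every period.

The method comes from Jiang's proof of the Berkovich--Dhar conjecture
modulo three~\cite{Jiang}, which builds on the saddle point approach of
Wang and Krattenthaler~\cite{WK}. Jiang locates a sign transition, at
which two conjugate arcs cancel, by inserting unknown corrections into
the degree and solving for them so that successive phase errors vanish.
He also compares the major arcs with a positive real integral. We use
both ideas. A maximum of $|c_n(j)|$ is a sign transition in the
coefficients of $(1-q)(q;q)_n$, and the two conjugate arcs are those
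found by Sudler and Wright. On these arcs the weight is positive and
log-concave. This lets us obtain the expansion and its remainder from a
short recurrence for moments, and it separates the first oscillation of
the coefficients from all later ones. No coefficient of $(q;q)_n$ is
computed in the proof. The numerical input is the value of one constant,
which is enclosed in Appendix~\ref{app:series}.

From now on $n\ge10^4$, and $O^*(R)$ denotes a quantity of modulus at
most $R$.

\section{The dominant arcs and location constants}\label{sec:constants}
Put
\[
 S_0(\phi)=\prod_{k=1}^n2\sin\frac{k\phi}2,\qquad
 S_1(\phi)=2\sin\frac\phi2\cdot S_0(\phi).
\]
For $x\in N/2+\Z$ let $A(x)=(-1)^{\lfloor n/2\rfloor}c_n(N/2-x)$.
At $q=\e^{\ii\phi}$ the product \eqref{eq:product} equals
$(-\ii)^n\e^{\ii N\phi/2}S_0(\phi)$. Combining conjugate points in
Cauchy's formula gives
\begin{equation}\label{eq:cauchy}
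 A(x)=\frac1\pi\int_0^\pi S_0(\phi)\cos x\phi\,d\phi\quad(n\text{ even}),
 \qquad
 A(x)=\frac1\pi\int_0^\pi S_0(\phi)\sin x\phi\,d\phi\quad(n\text{ odd}).
\end{equation}
For odd $n$ it follows that
\begin{equation}\label{eq:difference}
 A(x+1)-A(x)=\frac1\pi\int_0^\pi S_1(\phi)
 \cos\bigl((x+\tfrac12)\phi\bigr)\,d\phi.
\end{equation}

For arguments in $(0,2\pi)$ define
\begin{equation}\label{eq:F}
 g(v)=\log\Bigl(2\sin\frac v2\Bigr),\qquad
 F(u)=\int_0^1g(u\xi)\,d\xi,\qquad
 H(v)=1-vg'(v)=1-\frac v2\cot\frac v2.
\end{equation}
The function $H$ extends to an even analytic function on $|v|<2\pi$,
with $H(0)=0$. From $g''(v)=-\sum_{m\in\Z}(2\pi m-v)^{-2}$ we obtain
\begin{equation}\label{eq:Fk}
 -\frac{F^{(k+1)}(u)}{k!}=\sum_{m\in\Z}\int_0^1
 \Bigl(\frac\xi{2\pi m-u\xi}\Bigr)^{k+1}d\xi\qquad(k\ge1).
\end{equation}
In particular $F$ is strictly concave. Since $F(\pi)=F(2\pi-)=0$, it has
a unique maximum at a point $u_0=2\pi w_0\in(\pi,2\pi)$. The identity
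$uF'+F=g$ gives $K=F(u_0)=g(u_0)$. The dominant arcs surround
$\phi=\pm u_0/\nu$. Their leading contribution to \eqref{eq:difference}
is a multiple of $\cos((x+\frac12)u_0/\nu)$, whose first zero is at
$x+\frac12=\beta\nu$, where
\begin{equation}\label{eq:beta}
 \beta=\frac\pi{2u_0}=\frac1{4w_0}.
\end{equation}

The corrections to this zero are built from
\begin{equation}\label{eq:abe}
 f=-F''(u_0),\qquad a_k=-\frac{F^{(k+1)}(u_0)}{k!\,f},\qquad
 b_k=\frac{(-1)^{k+1}}{2u_0^{k+1}},\qquad
 e_k=-\frac{fH^{(k+1)}(u_0)}{24\,k!}
\end{equation}
and the combinations
\begin{equation}\label{eq:mu}
\begin{aligned}
 \mu_1&=-a_2-b_0,&
 \mu_2&=-a_2\mu_3-b_0\mu_1-3a_3-b_1,\\
 \mu_3&=-5a_2-3b_0,\quad&
 \lambda&=-a_2\mu_2-a_3\mu_3-b_1\mu_1-3a_4-b_2-e_0.
\end{aligned}
\end{equation}
For unknowns $\zeta_1,\zeta_2$, set $\zeta=\zeta_1\tau+\zeta_2\tau^2$ and
$y_0=\beta+\zeta/u_0$, and consider the polynomial
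\begin{equation}\label{eq:P}
 \mathcal P(\tau)=\zeta\Bigl(1-\frac{y_0^2\tau}2\Bigr)
 +y_0(\mu_1\tau+\lambda\tau^2)-\frac{y_0^3\mu_3\tau^2}6.
\end{equation}
We shall see in Section~\ref{sec:local} that it measures the phase
error. We choose $\zeta_1$ and then $\zeta_2$ so that the coefficients of
$\tau$ and $\tau^2$ vanish. Using $\mu_3-3\mu_1=-2a_2$, we find
\begin{equation}\label{eq:zeta}
 \zeta_1=-\beta\mu_1,\qquad
 \zeta_2=\beta\Bigl(\frac{\mu_1^2}{u_0}-\lambda-\frac{a_2\beta^2}3\Bigr).
\end{equation}
The remaining constants in \eqref{eq:T} are
\begin{equation}\label{eq:gammadelta}
 \gamma=\frac{\zeta_1}{u_0f},\qquad\delta=\frac{\zeta_2}{u_0f^2}.
\end{equation}
From here on we take
\begin{equation}\label{eq:tau}
 \tau=\frac1{f\nu}<0.00077,\qquad\text{so that}\qquad y_0=X_n/\nu.
\end{equation}
The values in Appendix~\ref{app:series} give $0<\zeta<0.04\tau$,
$0<y_0<0.316$, and
\begin{equation}\label{eq:coefbounds}
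\begin{gathered}
 0<a_2<0.22,\quad0<a_3<0.17,\quad0<a_4<0.09,\quad0<a_5<0.06,\\
 |b_0|<0.101,\quad|b_1|<0.021,\quad|b_2|<0.005,\quad|b_3|<0.001.
\end{gathered}
\end{equation}
They also show that the moduli of the remaining coefficients of
$\mathcal P$ have sum less than $0.01$. Hence
\begin{equation}\label{eq:Psmall}
 |\mathcal P(\tau)|<0.01\tau^3.
\end{equation}

\section{Uniform analytic estimates}\label{sec:method}
For $\iota\in\{0,1\}$ and $0<u<2\pi$, put
$V_\iota(u)=-\log S_\iota(u/\nu)$. This function is convex, because $g$
is concave. We write $u=u_0+t$ and work on
\[
 I=[u_0-0.3,\,u_0+0.3]\subset[4.67,5.28].
\]

\subsection{Euler--Maclaurin expansion}
Define $\varepsilon(t)$ by $\tau V_\iota'(u_0+t)=t+\varepsilon(t)$.
For $\iota=1$, set
\begin{equation}\label{eq:epsi}
\begin{aligned}
 \varepsilon_2&=a_2t^2+b_0\tau,&
 \varepsilon_4&=a_4t^4+b_2\tau t^2+e_0\tau^2,\\
 \varepsilon_3&=a_3t^3+b_1\tau t,\qquad&
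 \varepsilon_5&=a_5t^5+b_3\tau t^3+e_1\tau^2t.
\end{aligned}
\end{equation}
For $\iota=0$, use the same polynomials with each $b_k$ replaced by
$-b_k$.

\begin{lemma}\label{lem:EM}
We have $|e_0|<0.06$ and $|e_1|<0.12$. With $\Omega=t^2+\tau$,
\begin{equation}\label{eq:epsbound}
 \Bigl|\varepsilon-\sum_{2\le i<l}\varepsilon_i\Bigr|
 \le\kappa_l\Omega^{l/2}\qquad(|t|\le0.3,\ 2\le l\le6),
\end{equation}
where $(\kappa_2,\dots,\kappa_6)=(0.29,0.22,0.14,0.14,0.06)$.
\end{lemma}
\begin{proof}
The Taylor coefficients of
$H(v)=2\sum_{m\ge1}\zeta_{\mathrm R}(2m)(v/2\pi)^{2m}$, where
$\zeta_{\mathrm R}$ is the Riemann zeta function, are bounded by those of
$\frac{\pi^2}6\bigl(\frac{2\pi}{2\pi-v}+\frac{2\pi}{2\pi+v}\bigr)$.
Since $2\pi-5.28>1$, it follows that
\begin{equation}\label{eq:Hk}
 |H^{(k)}(v)|\le11\,k!\qquad(|v|\le5.28,\ k\ge1).
\end{equation}
This gives the bounds for $e_0$ and $e_1$.

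Differentiating the definitions, we have
\[
 uV_\iota'(u)=-n-\iota+\sum_{k=1}^nH(ku/\nu)+\iota H(u/\nu),\qquad
 uF'(u)=1-\int_0^1H(u\xi)\,d\xi.
\]
For a smooth function $G$, Taylor's formula on $[k-\frac12,k+\frac12]$
gives
\[
 \Bigl|G(k)-\int_{k-1/2}^{k+1/2}\Bigl(G-\frac{G''}{24}\Bigr)\Bigr|
 \le\Bigl(\frac1{1920}+\frac1{576}\Bigr)\sup|G^{(4)}|
 \le\frac{\sup|G^{(4)}|}{400}.
\]
Apply this to $G(k)=H(ku/\nu)$, sum over $|k|\le n$, and halve. For
$u\in I$ the result is
\[
 \sum_{k=1}^nH(ku/\nu)=\nu\int_0^1H(u\xi)\,d\xi-\frac{uH'(u)}{24\nu}
 +O^*\Bigl(\frac{0.66u^4}{\nu^3}\Bigr).
\]
Since also $0<H(u/\nu)<u^2/(11\nu^2)$, we obtain
\[
 V_\iota'(u)=-\nu F'(u)+\frac{1-2\iota}{2u}-\frac{H'(u)}{24\nu}
 +O^*\Bigl(\frac1{2\nu^2}\Bigr).
\]
Multiplication by $\tau$ yields
\begin{equation}\label{eq:epsfull}
 \varepsilon(t)=\sum_{k\ge2}a_kt^k+\frac{(1-2\iota)\tau}{2(u_0+t)}
 -\frac{f\tau^2}{24}H'(u_0+t)+O^*(0.01\tau^3).
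\end{equation}
At $u=u_0$, each fraction in \eqref{eq:Fk} has modulus at most
$1/(2\pi-u_0)<1/1.3$, and for $k=5$ all the terms are nonnegative. Hence
$|a_k|\le1.3^{5-k}a_5$ for $k\ge5$, and
$|\sum_{k\ge6}a_kt^k|\le a_5t^6$. Expanding the other two terms of
\eqref{eq:epsfull} and using \eqref{eq:Hk}, we get
\[
 \Bigl|\varepsilon-\sum_{i=2}^5\varepsilon_i\Bigr|
 \le0.06t^6+0.001\tau t^4+0.18\tau^2t^2+0.01\tau^3\le0.06\,\Omega^3.
\]
This is the case $l=6$. For $i=2,3,4,5$, the quotient
$|\varepsilon_i|/\Omega^{i/2}$ is at most $0.22$, $0.17$, $0.09$, $0.12$,
respectively. Since $\Omega^{1/2}<0.302$, the cases $l=5,4,3,2$ follow in
turn.
\end{proof}

\subsection{The complementary arcs}
Estimates of the following kind go back to Sudler~\cite{Sudler}. We need
one with explicit constants.

\begin{lemma}\label{lem:minor}
If $2\pi/\nu\le\phi\le\pi$, then $|S_0(\phi)|\le\e^{0.16\nu}$.
\end{lemma}
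\begin{proof}
Put $r=0.95$. The identity
$|1-r\e^{\ii v}|^2=(1-r)^2+r|1-\e^{\ii v}|^2$ implies
$|1-\e^{\ii v}|\le\frac2{1+r}|1-r\e^{\ii v}|$. Therefore
\begin{equation}\label{eq:smooth}
 \log|S_0(\phi)|\le0.0254\nu-\sum_{m\ge1}\frac{r^m}mJ(m\phi),\qquad
 J(v)=\sum_{k=1}^n\cos kv=\frac{\sin\nu v}{2\sin(v/2)}-\frac12.
\end{equation}
Call $m\le100$ resonant if $|m\phi-2\pi p|<\pi/100$ for some integer $p$.
For every other $m\le100$ we have $|J(m\phi)|<33$. Two resonant pairs
$(m,p)$ and $(m',p')$ satisfy $|pm'-p'm|<1$, so they define the same
fraction. Suppose that such a fraction exists, write it in lowest terms
as $p/k$, and put $\psi=|k\phi-2\pi p|$. The resonant integers are then
exactly the $m=k\ell\le100$ with $\ell\psi<\pi/100$.

Define $J_m=\sin(\nu\ell\psi)/(\ell\psi)$ if $m=k\ell$, with the limiting
value when $\psi=0$, and put $J_m=0$ if $k\nmid m$. If nothing is
resonant, put $J_m=0$ for all $m$. For resonant $m$ we have
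$|J(m\phi)-J_m|<1$. For the other $m\le100$ we have $|J_m|\le100/\pi$,
so $|J(m\phi)-J_m|<65$. For $m>100$ the difference is at most $2\nu$.
Since $\sum_{m\ge1}r^m/m<3$ and $\sum_{m>100}r^m/m<0.0012$,
\begin{equation}\label{eq:resonant}
 \log|S_0(\phi)|\le0.028\nu+195-\sum_{m\ge1}\frac{r^m}mJ_m.
\end{equation}
In the resonant case the last term, with its sign, equals
\[
 \frac\nu k\cdot\frac{\Gamma(\nu\psi)}{\nu\psi},\qquad
 \Gamma(\xi)=\int_0^\xi\log|1-r^k\e^{\ii v}|\,dv
 =-\operatorname{Im}\operatorname{Li}_2(r^k\e^{\ii\xi}).
\]
The function $\Gamma$ has period $2\pi$. On $[0,\pi]$ it is convex and
vanishes at both ends, so it is nonpositive there. For $\xi\ge\pi$ it is
at most $(\xi-\pi)\log2$. By the maximum principle it is also bounded by
the maximum of Clausen's function, which is $1.0149\ldots<1.02$; see
\cite[Chapter 4]{Lewin}. Consequently
\[
 \frac{\Gamma(\xi)}\xi\le\frac{1.02}{\pi+1.02/\log2}<0.222\quad(\xi>0),
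 \qquad
 \frac{\Gamma(\xi)}\xi\le\frac{1.02}{3\pi}<0.111\quad(\xi\ge2\pi).
\]
If $k\ge2$, use the first bound. If $k=1$, then $p=0$ and
$\nu\psi=\nu\phi\ge2\pi$, so the second applies. In all cases
\eqref{eq:resonant} is at most $0.139\nu+195<0.16\nu$.
\end{proof}

\subsection{A positive real integral}
Let $Z_\iota=\int_I\e^{-V_\iota(u)}\,du$. Let
$p_\iota=\e^{-V_\iota}/Z_\iota$ be the corresponding probability density
on $I$, and let $\av{\cdot}_\iota$ denote its mean.

\begin{proposition}\label{prop:positive}
We have $p_\iota\le1/(2.4\sqrt\tau)$ on $I$, and $p_\iota\le\nu^{-5}$ at
the endpoints. For every continuous $\varphi$ with $|\varphi|\le1$,
\begin{equation}\label{eq:reduction}
 \int_0^\pi S_\iota(\phi)\varphi(\nu\phi)\,d\phi
 =\frac{Z_\iota}\nu\bigl(\av\varphi_\iota+O^*(\nu^{-5})\bigr).
\end{equation}
\end{proposition}
\begin{proof}
Integrate \eqref{eq:epsbound} with $l=2$, and use
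$0.29|t|\le0.005t^2/\tau+4.3\tau$. This gives
\begin{equation}\label{eq:gauss}
 \Bigl|V_\iota(u_0+t)-V_\iota(u_0)-\frac{t^2}{2\tau}\Bigr|
 \le0.034\frac{t^2}\tau+0.004\qquad(|t|\le0.3).
\end{equation}
Hence
\[
 Z_\iota\e^{V_\iota(u_0)}\ge\e^{-0.004}\int_{-0.3}^{0.3}
 \e^{-0.534t^2/\tau}\,dt>2.41\sqrt\tau,
\]
and $p_\iota\le\e^{0.004}/(2.41\sqrt\tau)\le1/(2.4\sqrt\tau)$.

At the endpoints of $I$, \eqref{eq:gauss} gives
$V_\iota-V_\iota(u_0)\ge0.0054\nu$. By convexity the same holds on
$(0,2\pi)\setminus I$. At all these points,
\[
 \e^{-V_\iota}/Z_\iota\le0.16\sqrt\nu\,\e^{-0.0054\nu}<0.01\nu^{-5}.
\]
The last inequality holds at $\nu=10^4$, and
$\nu^{11/2}\e^{-0.0054\nu}$ decreases from there on. So
$(0,2\pi)\setminus I$ contributes less than $0.07\nu^{-5}$ to the error
in \eqref{eq:reduction}.

Since $g$ is concave and is negative near zero,
\[
 \log S_0(u_0/\nu)\ge\int_{1/2}^\nu g(\xi u_0/\nu)\,d\xi\ge\nu F(u_0)=K\nu.
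\]
Thus $Z_\iota\ge\nu^{-2}\e^{0.19\nu}$ for both values of $\iota$. By
Lemma~\ref{lem:minor}, the range $2\pi\le u\le\pi\nu$ contributes at most
$2\pi\nu^3\e^{-0.03\nu}<0.01\nu^{-5}$.
\end{proof}

\subsection{Moment bounds}
Fix $\iota$ and put $m_k=\av{t^k}_\iota$. We use integration by parts in
the way familiar from Stein's method~\cite{Stein}. Since
$p_\iota'=-V_\iota'p_\iota$, the mean of $V_\iota't^k$ is $km_{k-1}$, up
to boundary terms of total size at most $2\nu^{-5}$. Therefore
\begin{equation}\label{eq:stein}
 m_{k+1}=k\tau m_{k-1}-\av{t^k\varepsilon}_\iota+O^*(10^{-6}\tau^3)
 \qquad(k\ge0),
\end{equation}
where the first term is absent for $k=0$. For odd $k$,
Lemma~\ref{lem:EM} and $|t|\le0.3$ give
$|\av{t^k\varepsilon}_\iota|\le0.087(m_{k+1}+\tau m_{k-1})$, so that
\[
 0.913\,m_{k+1}\le(k+0.087)\tau m_{k-1}+10^{-6}\tau^3.
\]
Taking $k=1,3,5$, we obtain
\begin{gather}
 m_2\le1.2\tau,\qquad m_4\le4.1\tau^2,\qquad m_6\le23\tau^3,
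 \label{eq:even}\\
 \av\Omega_\iota\le2.2\tau,\qquad\av{\Omega^2}_\iota\le7.5\tau^2,\qquad
 \av{\Omega^3}_\iota\le40\tau^3.\label{eq:Omega}
\end{gather}

\section{The range away from the transition}\label{sec:away}
Successive peaks of $|A(x)|$ near the centre differ in height by a
relative amount of order $1/n$. The next lemma resolves this difference
and controls all the more distant degrees at the same time. It is a form
of a classical inequality for characteristic functions of unimodal
densities; see \cite{Ushakov}.

\begin{lemma}\label{lem:char}
If $0<y_1\le1$ and $y\ge y_1$, then
$|\av{\e^{\ii yu}}_0|\le1-0.239y_1^2\tau$.
\end{lemma}
\begin{proof}
Put $P=1/(2.4\sqrt\tau)$. As $p_0$ is log-concave, the set
$\{u\in I:p_0(u)>\xi\}$ is an interval. Its length $\ell(\xi)$ satisfies
$\int_0^P\ell(\xi)\,d\xi=1$. The function
$\omega(z)=\sin\min(z,\pi/2)$ is concave and bounds $|\sin z|$ for
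$z\ge0$. Integrating over the level sets and applying Jensen's
inequality, we get
\[
 |\av{\e^{\ii yu}}_0|\le\int_0^P\frac2y\,
 \omega\Bigl(\frac{y\ell(\xi)}2\Bigr)d\xi
 \le\frac{2P}y\,\omega\Bigl(\frac y{2P}\Bigr).
\]
Since $\omega(z)/z$ is nonincreasing, this is at most $(\sin z_1)/z_1$
with $z_1=1.2y_1\sqrt\tau$. The bound
$(\sin z_1)/z_1\le1-z_1^2/6+z_1^4/120$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:away}
Suppose that $x\ge0$ and $|A(x)|=M_n$. Then $A(x)>0$. Moreover,
$x\le1/2$ if $n$ is even, and $x<0.59\nu$ if $n$ is odd.
\end{proposition}
\begin{proof}
Put $\widetilde A(x)=\pi\nu A(x)/Z_0$. By \eqref{eq:cauchy} and
\eqref{eq:reduction}, this is within $\nu^{-5}$ of
$\av{\cos(xu/\nu)}_0$ for even $n$, and of $\av{\sin(xu/\nu)}_0$ for odd
$n$.

Let $n$ be even, and let $x_0\in\{0,\frac12\}$ be the least nonnegative
element of $N/2+\Z$. Then $\widetilde A(x_0)\ge1-4/\nu^2$. For
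$x\ge0.29\nu$, Lemma~\ref{lem:char} gives
$|\widetilde A(x)|\le1-0.02\tau+\nu^{-5}$, which is smaller. For
$x_0+1\le x\le0.29\nu$ and $u\in I$, we have $xu/\nu<\pi/2$, and so
\[
 0<\cos(xu/\nu)\le\cos((x_0+1)u/\nu)\le\cos(x_0u/\nu)-10/\nu^2.
\]
Hence $|\widetilde A(x)|<\widetilde A(x_0)$ for every $x>x_0$.

Let $n$ be odd. Choose $x_1\in N/2+\Z$ with $|x_1-\beta\nu|\le1/2$. Then
$x_1u/\nu-\pi/2=(x_1/\nu-\beta)u+\beta t$. By \eqref{eq:even}, the root
mean square of this quantity is at most
\[
 2.64/\nu+0.316\sqrt{1.2\tau}<0.357\sqrt\tau.
\]
It follows that $\widetilde A(x_1)\ge1-0.064\tau-\nu^{-5}$. For
$x\ge0.59\nu$, Lemma~\ref{lem:char} gives the smaller bound
$|\widetilde A(x)|\le1-0.083\tau+\nu^{-5}$. Finally, for
$0\le x<0.59\nu$ we have $0\le xu/\nu<\pi$ on $I$, so
$\widetilde A(x)\ge-\nu^{-5}$. The maximum of $|A|$ is therefore attained
only in this last range, and at a positive value of $A$.
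\end{proof}

\section{The critical strip}\label{sec:local}
\begin{proposition}\label{prop:local}
Let $n$ be odd, and let $x\in N/2+\Z$ satisfy
$0\le x+\frac12\le0.59\nu$. Then
\begin{align}
 x+\tfrac12\le X_n-500/\nu^2&\ \Longrightarrow\ A(x+1)>A(x),
 \label{eq:up}\\
 x+\tfrac12\ge X_n+500/\nu^2&\ \Longrightarrow\ A(x+1)<A(x).
 \label{eq:down}
\end{align}
\end{proposition}
\begin{proof}
All means in this proof are taken with $\iota=1$. By
\eqref{eq:difference} and \eqref{eq:reduction},
\begin{equation}\label{eq:C}
 \frac{\pi\nu}{Z_1}\bigl(A(x+1)-A(x)\bigr)
 =C\Bigl(\frac{x+1/2}\nu\Bigr)+O^*(\nu^{-5}),\qquad
 C(y)=\av{\cos yu}.
\end{equation}
The function $C$ decreases on $[0,0.59]$, since $yu<\pi$ there. We
locate its zero.

Insert \eqref{eq:epsbound} into \eqref{eq:stein} and use
$|t|\le\Omega^{1/2}$. This gives
\begin{equation}\label{eq:recurrence}
 m_{k+1}=k\tau m_{k-1}-\sum_{2\le i<l}\av{t^k\varepsilon_i}
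 +O^*\bigl(\kappa_l\av{\Omega^{(k+l)/2}}+10^{-6}\tau^3\bigr).
\end{equation}
We apply this nine times, in the order of Table~\ref{tab:moments}. Each
row uses only \eqref{eq:coefbounds}, Lemma~\ref{lem:EM},
\eqref{eq:Omega}, and the latest estimates in the rows above it. The last
column lists the errors in the order in which they arise from
\eqref{eq:recurrence} and \eqref{eq:epsi}. The rounding absorbs the term
$10^{-6}\tau^3$.
\begin{table}[ht]
\centering\small
\begin{tabular}{cll}
\toprule
$(k,l)$&conclusion&contributions to the error constant\\\midrule
$(0,2)$&$m_1=O^*(0.64\tau)$&$0.638$\\
$(2,2)$&$m_3=O^*(3.5\tau^2)$&$1.28+2.18$\\
$(4,2)$&$m_5=O^*(26\tau^3)$&$14+11.6$\\
$(1,3)$&$m_2=\tau+O^*(2.5\tau^2)$&$0.77+0.07+1.65$\\
$(0,4)$&$m_1=\mu_1\tau+O^*(2.3\tau^2)$&$0.55+0.6+0.02+1.05$\\
$(3,3)$&$m_4=3\tau^2+O^*(23\tau^3)$&$7.5+5.72+0.36+8.8$\\
$(2,4)$&$m_3=\mu_3\tau^2+O^*(21\tau^3)$&$4.6+5.06+0.26+4.42+0.08+5.6$\\
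$(1,5)$&$m_2=\tau+\mu_2\tau^2+O^*(17\tau^3)$&
 $4.62+0.24+3.91+0.06+2.34+0.02+0.04+5.6$\\
$(0,6)$&$m_1=\mu_1\tau+\lambda\tau^2+O^*(14\tau^3)$&
 $3.74+3.57+0.05+2.07+0.02+1.56+0.01+0.08+2.4$\\\bottomrule
\end{tabular}
\caption{Successive estimates for the moments.}\label{tab:moments}
\end{table}
For example, the row $(2,4)$ comes from
\[
 m_3=2\tau m_1-a_2m_4-b_0\tau m_2-a_3m_5-b_1\tau m_3
 +O^*\bigl((5.6+10^{-6})\tau^3\bigr),
\]
whose main term is $(2\mu_1-3a_2-b_0)\tau^2=\mu_3\tau^2$. The main terms
of the last two rows are the definitions of $\mu_2$ and $\lambda$ in
\eqref{eq:mu}.

At $y_0=X_n/\nu$ we have $y_0u=\pi/2+\zeta+y_0t$, and hence
\[
 -C(y_0)=\cos\zeta\,\av{\sin y_0t}+\sin\zeta\,\av{\cos y_0t}.
\]
Taylor's formula, \eqref{eq:even}, and the bound for $m_5$ give
\[
 \av{\sin y_0t}=y_0m_1-\frac{y_0^3m_3}6+O^*(0.001\tau^3),\qquad
 \av{\cos y_0t}=1-\frac{y_0^2m_2}2+O^*(0.002\tau^2).
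\]
In particular $|\av{\sin y_0t}|<0.21\tau$. Since $0<\zeta<0.04\tau$,
\[
 -C(y_0)=\zeta\Bigl(1-\frac{y_0^2m_2}2\Bigr)+y_0m_1-\frac{y_0^3m_3}6
 +O^*(0.01\tau^3).
\]
Replace $m_1,m_2,m_3$ by $\mu_1\tau+\lambda\tau^2$, $\tau$,
$\mu_3\tau^2$. This costs at most $(4.424+0.005+0.111)\tau^3$, and the
main term becomes $\mathcal P(\tau)$. By \eqref{eq:Psmall},
\begin{equation}\label{eq:Cy0}
 |C(y_0)|<4.6\tau^3.
\end{equation}

For $|y-\beta|\le0.001$ and $u\in I$ we have $|yu-\pi/2|<0.101$. Thus
$-C'(y)=\av{u\sin yu}>4.6$ for these $y$. Since
$500\nu^{-3}=500f^3\tau^3>1.11\tau^3$, it follows that
\[
 C(y_0-500\nu^{-3})>0.5\tau^3,\qquad C(y_0+500\nu^{-3})<-0.5\tau^3.
\]
As $0.5\tau^3>\nu^{-5}$ and $C$ is decreasing, \eqref{eq:C} proves both
implications.
\end{proof}

\section{Completion of the proofs}\label{sec:completion}
\subsection{The position of the maximum}
Let $j$ be as in Theorem~\ref{thm:main}, and put $x=N/2-j\ge0$.
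Proposition~\ref{prop:away} gives the sign of $c_n(j)$ and settles the
even case. For odd $n$ it gives $x<0.59\nu$ and
$A(x)=M_n\ge A(x\pm1)$. If $x\le X_n-\frac12-500/\nu^2$, this contradicts
\eqref{eq:up}. If $x\ge X_n+\frac12+500/\nu^2$, it contradicts
\eqref{eq:down} applied to $x-1$. This proves \eqref{eq:location}.

Call an odd $n$ exceptional if $T_n$ is within $500/\nu^2$ of
$\frac12+\Z$. We count these $n$ by the standard second-difference
argument for integer points near a curve; see \cite{Huxley}. Let
$Y\ge10^4$, and let $n_1<n_2<n_3$ be exceptional integers in $[Y,2Y]$
that are congruent modulo $4$. Put $h_1=n_2-n_1$, $h_2=n_3-n_2$, and
$\nu_i=n_i+\frac12$. Then
\[
 \Sigma=h_2X_{n_1}-(h_1+h_2)X_{n_2}+h_1X_{n_3}
 =\frac{\delta h_1h_2(h_1+h_2)}{\nu_1\nu_2\nu_3}\in(0,0.03).
\]
The residue of $N/2$ modulo $1$ depends only on $n$ modulo $4$. Hence
$\Sigma$ is within $1000(h_1+h_2)/Y^2\le0.1$ of an integer, and this
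integer must be $0$. Since $\delta>0$, we conclude that $h_1h_2=O(Y)$.
If the class contains $R\ge3$ exceptional integers in $[Y,2Y]$, take the
first, a median, and the last. Then $h_1,h_2\ge(R-2)/2$, so
$R=O(\sqrt Y)$. Summing over the two classes and over dyadic intervals
completes the proof of Theorem~\ref{thm:main}.

\subsection{The failure of the period}
Put $\theta=1.5\cdot10^{-5}$. For odd $n\ge10^4$ we have
$\delta/\nu+500/\nu^2<\theta$, and Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:D}
 D(n)\in N/2+\Z,\qquad|D(n)-\beta\nu-\gamma|<\tfrac12+\theta.
\end{equation}
So $\Delta(n)$ is an integer within $1+2\theta$ of $19787-\eta$. Since
$2\theta<\eta$, it equals $19786$ or $19787$. The sum of $\Delta(n)$ over
the $n\le Y$ in one odd class modulo $4$ telescopes. By \eqref{eq:D} it
equals
\[
 15656\beta Y+O(1)=(19787-\eta)Y/4+O(1).
\]
There are $Y/4+O(1)$ terms, and part 1 of Theorem~\ref{thm:period}
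follows.

Table~\ref{tab:examples} gives eight values of $X_n$. In each case the
distance from $X_n$ to $N/2+\frac12+\Z$ exceeds $4\cdot10^{-5}$, whereas
$500/\nu^2<2\cdot10^{-6}$. Theorem~\ref{thm:main} therefore determines
$D(n)$. The table shows that $\Delta(16911)=\Delta(33541)=19786$ and
gives the four values of $E$ in part 2.
\begin{table}[ht]
\centering
\begin{tabular}{rrr@{\qquad\qquad}rrr}
\toprule
$n\equiv3$&$X_n$&$D(n)$&$n\equiv1$&$X_n$&$D(n)$\\\midrule
16907&5342.236207&5342&33537&10596.736182&10596.5\\
16911&5343.500068&5344&33541&10598.000043&10598.5\\
79531&25129.235999&25129&96161&30383.735976&30383.5\\
79535&25130.499859&25130&96165&30384.999837&30384.5\\\bottomrule
\end{tabular}
\caption{Counterexamples in the two odd classes modulo $4$.}
\label{tab:examples}
\end{table}

To see that these examples are the least, put
$\rho(n)=\beta\nu+\gamma-D(n)+\frac12$. If $\Delta(n)=19786$, then
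\eqref{eq:D} at $n$ and at $n+62624$ gives
$-\theta<\rho(n)<\eta+\theta$. For $n_*=16911$ and $n_*=33541$, direct
evaluation gives $3.9<10^5\rho(n_*)<6.3$. Suppose that
$\Delta(n_*-4h)=19786$, where $h\ge1$ and $n_*-4h\ge10^4$. Then
$h\le5885$, and for some integer $p$,
\begin{equation}\label{eq:approx}
 h/w_0-p=\rho(n_*)-\rho(n_*-4h)\in(-18\cdot10^{-5},\ 8\cdot10^{-5}).
\end{equation}
The vectors $(974,1231)$ and $(523,661)$ form a basis of $\Z^2$, and
\[
 974/w_0-1231=11.506\ldots\cdot10^{-5},\qquad
 523/w_0-661=-96.49\ldots\cdot10^{-5}.
\]
Write $(h,p)=r(974,1231)+s(523,661)$. If $s\le0$, then \eqref{eq:approx}
forces $r\le0$, so $h\le0$. If $s\ge1$, it forces $r\ge7$, so
$h\ge7341$. Both are impossible, and part 2 is proved.

\subsection{Other periods}
Fix an odd class modulo $4$. On this class, $E$ is eventually periodic
with period $4h$ exactly when the integer $D(n+4h)-D(n)$ is eventually
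constant. By \eqref{eq:D}, the constant can only be $4h\beta=h/w_0$.

Conversely, suppose that $h/w_0$ is an integer. Then the residue of
$D(n)-\beta\nu-\gamma$ modulo $1$ has period $4h$, so it takes finitely
many values. Theorem~\ref{thm:main} and the inequality
$\delta/\nu>500/\nu^2$ give
\[
 -\tfrac12<D(n)-\beta\nu-\gamma<\tfrac12+o(1).
\]
For large $n$ this quantity therefore lies in $(-\frac12,\frac12]$ and is
determined by its residue. Hence $D(n+4h)-D(n)=h/w_0$ for large $n$.

Finally, \eqref{eq:w0} below gives
\[
 \frac{483323}{382418}<\frac1{w_0}<\frac{142772}{112965},\qquad
 142772\cdot382418-483323\cdot112965=1.
\]
Every fraction strictly between these two has denominator at least
$382418+112965=495383$. Thus $h/w_0\in\Z$ implies $4h\ge1981532$. This
completes the proof of Theorem~\ref{thm:period}.

\appendix
\section{Explicit series bounds and numerical values}\label{app:series}
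\subsection{An enclosure for $w_0$}
For $u=2\pi(1-z)$ put $\Xi(z)=u^2F'(u)/(2\pi)$. The only zero of $\Xi$ in
$(0,1)$ is $1-w_0$. We have $u^2F'(u)=ug(u)-\int_0^ug$, together with
$g(2\pi-v)=g(v)$ and $\int_0^{2\pi}g=0$. The expansion
$g(2\pi z)=\log(2\pi z)-\sum_{m\ge1}\zeta_{\mathrm R}(2m)z^{2m}/m$ then
gives
\begin{equation}\label{eq:Xi}
 \Xi(z)=\log(2\pi z)-z-\sum_{m\ge1}\zeta_{\mathrm R}(2m)z^{2m}
 \Bigl(\frac1m-\frac{2z}{2m+1}\Bigr),\qquad
 \Xi'(z)=\pi(1-z)\cot\pi z.
\end{equation}
Take $z_1=0.20877342895$. To within $10^{-14}$ each, the logarithm is
$0.27137137935137$ and the first nine terms of the sum are as follows.
\begin{center}
\begin{tabular}{cc@{\qquad}cc@{\qquad}cc}
\toprule
$m$&term&$m$&term&$m$&term\\\midrule
1&0.06171775766833&4&0.00000073783514&7&0.00000000003438\\
2&0.00085637328730&5&0.00000002551581&8&0.00000000000131\\
3&0.00002305514384&6&0.00000000092275&9&0.00000000000005\\\bottomrule
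\end{tabular}
\end{center}
The remaining terms are positive, and their sum is less than
$0.11z_1^{20}/(1-z_1^2)<10^{-14}$. Hence
$-7.7\cdot10^{-12}<\Xi(z_1)<-7.4\cdot10^{-12}$. Since $3.22<\Xi'<3.24$ on
$[z_1,z_1+10^{-11}]$, we obtain
\begin{equation}\label{eq:w0}
\begin{gathered}
 0.7912265710476<w_0<0.7912265710478,\\
 1.2638604877433<1/w_0<1.2638604877438.
\end{gathered}
\end{equation}
The bounds for $\eta=19787-15656/w_0$ follow.

\subsection{The derived constants}
Put $\chi=\frac12\cot(\pi(1-w_0))=0.64975063\ldots$ and
$\sigma=\chi^2+\frac14$. The equation $g''=-\frac14-(g')^2$ shows that
the values of $-g^{(k)}(u_0)$ for $k=1,\dots,5$ are
\[
 \chi,\qquad\sigma,\qquad2\chi\sigma,\qquad2\sigma^2+4\chi^2\sigma,\qquad
 16\chi\sigma^2+8\chi^3\sigma.
\]
Also $H'(u_0)=\chi+u_0\sigma$. The derivatives of $F$ follow from
$F'(u_0)=0$ and
\[
 u_0F^{(k+1)}(u_0)+(k+1)F^{(k)}(u_0)=g^{(k)}(u_0).
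\]
Substituting in \eqref{eq:abe}, \eqref{eq:mu}, and \eqref{eq:zeta} gives
the values below, each with error less than $10^{-7}$.
\begin{center}
\begin{tabular}{cr@{\qquad}cr@{\qquad}cr@{\qquad}cr}
\toprule
$u_0$&$4.9714232$&$a_4$&$0.0889369$&$b_2$&$-0.0040694$&$\mu_3$&$-0.7759373$\\
$f$&$0.1306971$&$a_5$&$0.0576936$&$e_0$&$-0.0217361$&$\lambda$&$-0.0313722$\\
$a_2$&$0.2155323$&$b_0$&$-0.1005748$&$\mu_1$&$-0.1149575$&$\zeta_1$&$0.0363226$\\
$a_3$&$0.1662530$&$b_1$&$0.0202306$&$\mu_2$&$-0.3633117$&$\zeta_2$&$0.0084862$\\
\bottomrule
\end{tabular}
\end{center}
With \eqref{eq:gammadelta}, they give Tables~\ref{tab:constants}
and~\ref{tab:examples} and the bounds stated at the end of
Section~\ref{sec:constants}.

\end{document}
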